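\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\Lab}{\operatorname{Lab}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\reg}{\operatorname{reg}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Li--Yong inequality in type C]{The Li--Yong inequality for vexillary Schubert varieties in type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li--Yong \cite{LiYong} proved that, at each point of a vexillary Schubert variety of type $A$, the Kazhdan--Lusztig polynomial is bounded coefficientwise by the $h$-polynomial of the local ring. We decide whether this holds in the other classical types: it is true in type $C$, and false in types $B$ and $D$. In type $C$ we prove more, namely that the difference of the two polynomials increases along the Bruhat order. The proof turns labelings of an arc diagram into flagged shifted tableaux. The same construction gives a closed formula for the Castelnuovo--Mumford regularity of the tangent cones.
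\end{abstract}
\maketitle

\section{Introduction}
Li--Yong \cite{LiYong} compared two polynomials which measure the singularity of a Schubert variety at a point. One is the {\it Kazhdan--Lusztig polynomial} $P(q)$, which records the local intersection cohomology \cite{KL1,KL2}. The other is the {\it $h$-polynomial} $H(q)$, the numerator of the Hilbert series of the tangent cone. Its value at $q=1$ is the multiplicity. Let us write $f\preceq g$ if $g-f$ has nonnegative coefficients. For vexillary Schubert varieties of type $A$ (covexillary ones, in their indexing), Li--Yong showed that $P\preceq H$. They proved this combinatorially, and asked under which hypotheses the inequality remains true. In this paper we answer their question for the vexillary Schubert varieties of types $B$, $C$ and $D$, in the sense of Anderson--Fulton \cite{AF}. We do not treat non-vexillary varieties.

In these types the two polynomials have been studied separately. For maximal isotropic Grassmannians, Boe \cite{Boe} computed $P$ by labeled trees, extending the rule of Lascoux--Sch\"utzenberger \cite{LS}. For Lagrangian Grassmannians, the Hilbert function was found by Ghorpade--Raghavan \cite{GR}, and Graham--Kreiman \cite{GK} expressed it by set-valued tableaux (see Ikeda--Naruse \cite{IN} for the multiplicity). Anderson--Ikeda--Jeon--Kawago \cite{AIJK} showed that vexillary singularities are locally Grassmannian ones, and Jeon \cite{Jeon} computed their Kazhdan--Lusztig polynomials. The formulas for $P$ and $H$ count objects of different kinds, and our task is to compare them.

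We now state the results. For a signed permutation $w$, let $\Omega_w$ be the Schubert variety of codimension $\ell(w)$ in the flag variety of $Sp_{2n}(\mathbb C)$. It contains the torus fixed point $p_v$ if and only if $w\leq v$. Let $P_{w,v}$ and $H_{w,v}$ be the two polynomials of $\Omega_w$ at $p_v$.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thmA}).
{\it Let $w$ be a vexillary signed permutation. In type $C$, for all $w\leq u\leq v$, we have
\[
0\ \preceq\ H_{w,u}-P_{w,u}\ \preceq\ H_{w,v}-P_{w,v}.
\]}

In particular the total dimension of the local intersection cohomology is at most the multiplicity. Since $P$ increases along the Bruhat order (Irving \cite{Irving}, Braden--MacPherson \cite{BM}), the second inequality is stronger than the semicontinuity of $H$.

A pair $w\leq v$ with $w$ vexillary determines strict partitions $\lambda\subset\mu$ (\S\ref{secvex}). A bracketing rule attaches to $\lambda$ a finite set $\Arc(\lambda)$ of arcs, and $\mu$ gives each arc $e$ a nonnegative integer $c(e)$, its {\it capacity} (\S\ref{secarc}).

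\medskip
\noindent{\bf Theorem B} (Theorem \ref{thmB}).
{\it Let $w$ be a vexillary signed permutation and $v\geq w$. In type $C$, the tangent cone of $\Omega_w$ at $p_v$ has Castelnuovo--Mumford regularity
\[
\deg H_{w,v}=\sum_{e\in\Arc(\lambda)}c(e).
\]}

The type $A$ counterparts of this formula are due to Yong \cite{Yong} and Rajchgot--Robichaux--Weigandt \cite{RRW}. In type $A$ one has $\deg P=\deg H$ by \cite{LiYong}. This is not so in type $C$, so that Theorem B cannot be read off from the Kazhdan--Lusztig polynomial. We also observe that $P\preceq H$ fails for a vexillary divisor in types $B_3$ and $D_4$ (Proposition \ref{propBD}). Thus types $B$ and $C$ behave differently, although their Kazhdan--Lusztig polynomials are the same.

The paper is arranged in the following way. Section \ref{secpre} fixes the notation. In Section \ref{sectab} we write $H$ as a sum over flagged shifted tableaux. In Section \ref{secarc} we bound $P$ by a sum over labelings of arcs. Section \ref{secinj} contains the main construction, a weight preserving injection from labelings to tableaux. In Section \ref{secvex} we deduce Theorems A and B. The appendix proves the known recursion for $P$ in the form that we use.

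\section{Preliminary}\label{secpre}
Let $y$ be a point of an irreducible complex variety $Y$, and $\frakm$ the maximal ideal of its local ring. The polynomials $H$ and $P$ of $Y$ at $y$ are defined by
\[
\sum_{k\geq0}\dim(\frakm^k/\frakm^{k+1})\,q^k=\frac{H(q)}{(1-q)^{\dim Y}},\qquad
P(q)=\sum_{k\geq 0}\dim IH^{2k}_y(Y)\,q^k .
\]
Neither changes when $Y$ is multiplied by an affine space.

We regard a strict partition $\lambda=(\lambda_1>\cdots>\lambda_r>0)$ as the set of its parts, so that $k\in\lambda$ means that $k$ is a part. In particular $0\notin\lambda$. Its shifted diagram
\[
D(\lambda)=\{(i,j)\mid 1\leq i\leq r,\ i\leq j<i+\lambda_i\}
\]
is a poset, with $(i,j)\leq(i',j')$ if $i\leq i'$ and $j\leq j'$. This order is generated by steps to the right and steps downward. The {\it content} of $(i,j)$ is $j-i$. We call an integer $k\geq0$ a {\it corner} of $\lambda$ if $k\notin\lambda$ and $k+1\in\lambda$. For a corner $k$, let $s_k$ be the last box of the row of length $k+1$. It has content $k$, and the boxes $s_k$ are exactly the maximal elements of $D(\lambda)$.

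We write $\lambda\subset\mu$ for $D(\lambda)\subset D(\mu)$. In this case we set
\[
d(k)=\#\{i\mid \mu_i>k\}-\#\{i\mid\lambda_i>k\}\qquad(k\geq0).
\]
This is the number of boxes of content $k$ in $D(\mu)\setminus D(\lambda)$. For $k\geq1$ we have
\begin{equation}\label{eqd}
d(k-1)-d(k)=[k\in\mu]-[k\in\lambda],
\end{equation}
where a bracket is $1$ if the condition in it holds and $0$ otherwise.

\begin{lem}\label{lemmin}
Let $0\leq a<b$ with $a\notin\lambda$ and $b\in\lambda$. The minimum of $d(k)$ over $a\leq k<b$ is attained at a corner of $\lambda$.
\end{lem}
\begin{proof}
Start at a $k$ where the minimum is attained. As long as $k\in\lambda$, replace $k$ by $k-1$. After that, as long as $k+1\notin\lambda$, replace $k$ by $k+1$. We stay in the range $a\leq k<b$ and end at a corner. By \eqref{eqd}, no step increases $d$.
\end{proof}

For $\lambda_1\leq n$, let $\Omega_\lambda$ be the Schubert variety of codimension $|\lambda|$ in the Lagrangian Grassmannian $LG(n,2n)$. It contains the torus fixed point $p_\mu$ if and only if $\lambda\subset\mu$. Let $\calN_{\lambda,\mu}$ be its intersection with the opposite Schubert cell through $p_\mu$. This variety does not depend on $n$, and its product with an affine space is an open neighborhood of $p_\mu$ in $\Omega_\lambda$. We denote the two polynomials of $\Omega_\lambda$ at $p_\mu$ by $H_{\lambda,\mu}$ and $P_{\lambda,\mu}$. They are set to be zero if $\lambda\not\subset\mu$.

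\section{Flagged shifted tableaux and $h$-polynomials}\label{sectab}
It is convenient to subtract the row index from each entry of a tableau. Then both rows and columns are weakly increasing.

\begin{defn}
For $\lambda\subset\mu$, let $\Tab(\lambda,\mu)$ be the set of order preserving maps $T:D(\lambda)\to\ZZ_{\geq0}$ such that $T(s_k)\leq d(k)$ for every corner $k$ of $\lambda$. For a box $s$, let $T^-(s)$ be the largest value of $T$ on the boxes $s'<s$, or $0$ if there are none. The {\it depth} of $T$ is
\[
\dep(T)=\sum_{s\in D(\lambda)}\bigl(T(s)-T^-(s)\bigr).
\]
\end{defn}

The flag condition at the corners is equivalent to $s+(T(s),T(s))\in D(\mu)$ for all $s$. A box $s$ is minimal in $\{T\geq t\}$ if and only if $T^-(s)<t\leq T(s)$. Hence
\begin{equation}\label{eqdep}
\dep(T)=\sum_{t\geq1}\#\bigl\{\text{minimal elements of }\{T\geq t\}\bigr\}.
\end{equation}

\begin{thm}[Graham--Kreiman \cite{GK}, cf.\ \cite{GR}]\label{thmGK}
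The Hilbert series of the tangent cone of $\Omega_\lambda\subset LG(n,2n)$ at $p_\mu$ is
\[
\sum_{S}(-1)^{|S|-|\lambda|}(1-q)^{|S|-n(n+1)/2}.
\]
Here $S$ runs over the assignments of a nonempty set $S(s)\subset\ZZ_{\geq0}$ to each $s\in D(\lambda)$ such that $\max S(s)\leq\min S(s')$ for $s<s'$, and $s+(k,k)\in D(\mu)$ for all $k\in S(s)$. We write $|S|=\sum_s|S(s)|$.
\end{thm}

The next statement and its proof are the shifted versions of those in \cite{LiYong}, where the depth statistic was introduced.

\begin{prop}\label{propH}
We have $H_{\lambda,\mu}=\sum_{T\in\Tab(\lambda,\mu)}q^{\dep(T)}$.
\end{prop}
\begin{proof}
Since $\dim\Omega_\lambda=n(n+1)/2-|\lambda|$, Theorem \ref{thmGK} gives $H_{\lambda,\mu}=\sum_S(q-1)^{|S|-|\lambda|}$. Group the terms according to $T(s)=\max S(s)$. For a given $T\in\Tab(\lambda,\mu)$, the sets $S(s)\setminus\{T(s)\}$ are arbitrary and independent subsets of $\{T^-(s),\dots,T(s)-1\}$. These terms add up to $q^{\dep(T)}$.
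\end{proof}

\section{Arc diagrams and Kazhdan--Lusztig polynomials}\label{secarc}
\subsection{The recursion}
For a corner $k$ of $\lambda$, we set
\[
\lambda'=\{b\mid b\in\lambda,\ b<k\}\cup\{b-2\mid b\in\lambda,\ b\geq k+2\},
\]
where the element $0$ is discarded if it occurs. It can occur only for $k=0$. The following recursion is due to Enright--Shelton \cite{ES} and Boe \cite{Boe}. We prove it in the appendix.

\begin{prop}\label{proprec}
Let $\lambda\subset\mu$, let $k$ be a corner of $\mu$, and let $\mu^-$ be obtained from $\mu$ by lowering the part $k+1$ to $k$. Suppose that
\begin{equation}\label{eqstar}
\text{$k$ is a corner of $\lambda$, and either $k\geq1$ or $d(0)$ is even.}
\end{equation}
Then $P_{\lambda,\mu}=P_{\lambda,\mu^-}+q^{d(k)}P_{\lambda',\mu'}$. If \eqref{eqstar} fails, then $P_{\lambda,\mu}=P_{\lambda,\mu^-}$.
\end{prop}

\subsection{Arcs and labelings}
Put a closing parenthesis at each part of $\lambda$ and an opening parenthesis at every other positive integer, and match them as usual. A matched pair $(a,b)$ with $a<b$ is an {\it ordinary arc}. Let $u_1<\cdots<u_f$ be the unmatched parts, which we call {\it free}, and let $u_0=0$. The pairs
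\[
(u_0,u_1),\ (u_2,u_3),\ (u_4,u_5),\ \dots
\]
are the {\it dotted arcs}. There are $\lceil f/2\rceil$ of them. Let $\Arc(\lambda)$ be the set of all arcs. Note that no ordinary arc passes over a free part, and that no unmatched opening parenthesis lies to the left of a free part.

The {\it span} of an arc $(a,b)$ is the interval $[a,b]$ if the arc is ordinary, and $[0,b]$ if it is dotted. We order $\Arc(\lambda)$ by inclusion of spans. Each corner $k$ gives an arc $e_k=(k,k+1)$. The {\it capacity} of an arc $e$ is
\[
c(e)=\min\{d(k)\mid [k,k+1]\text{ is contained in the span of }e\}.
\]
By Lemma \ref{lemmin}, we have
\begin{equation}\label{eqcap}
c(e)=\min\{d(k)\mid k\text{ is a corner and }e_k\leq e\}.
\end{equation}

\begin{defn}
A {\it labeling} is an order reversing map $\alpha:\Arc(\lambda)\to\ZZ_{\geq0}$ with $\alpha(e)\leq c(e)$ for all $e$. Its weight is $|\alpha|=\sum_e\alpha(e)$. Let $\Lab(\lambda,\mu)$ be the set of labelings which are even on the dotted arcs, and set
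\[
L_{\lambda,\mu}=\sum_{\alpha\in\Lab(\lambda,\mu)}q^{|\alpha|}.
\]
If $\lambda\not\subset\mu$, we let $\Lab(\lambda,\mu)$ be empty.
\end{defn}

By \eqref{eqcap}, it suffices to check $\alpha(e)\leq c(e)$ on the arcs $e_k$.

\begin{rem}
These labelings are modeled on the labeled trees of \cite{LS,Boe} (see also \cite{CDV,LeS}). Boe's exact rule has one more parity condition, which we omit since we only need an upper bound.
\end{rem}

\begin{lem}\label{lemext}
Let $k$ be a corner of $\mu$ satisfying \eqref{eqstar}. There is an injection
\[
\Lab(\lambda',\mu')\longrightarrow\{\alpha\in\Lab(\lambda,\mu)\mid\alpha(e_k)=d(k)\}
\]
which increases the weight by $d(k)$.
\end{lem}
\begin{proof}
Let $c=d(k)$, and let $d'$ be the function attached to $(\lambda',\mu')$. We will identify $\Arc(\lambda')$ with $\Arc(\lambda)\setminus\{e_k\}$ and extend a given $\alpha\in\Lab(\lambda',\mu')$ by $\alpha(e_k)=c$.

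Suppose that $k\geq1$. We pass from $\lambda$ to $\lambda'$ by deleting an adjacent matched pair. This does not affect the other arcs, their types, or their order. By \eqref{eqd} we have $d(k-1)=d(k+1)=c$. Moreover $d'(j)=d(j)$ for $j\leq k-1$, and $d'(j)=d(j+2)$ for $j\geq k-1$. Therefore the bounds at the other corners of $\lambda$ are among the bounds imposed by $(\lambda',\mu')$. If $e>e_k$, then the span of $e$ contains $[k-1,k+2]$. Its span as an arc of $\lambda'$ thus contains $[k-1,k]$, and $\alpha(e)\leq d'(k-1)=c$. So the extension lies in $\Lab(\lambda,\mu)$.

Suppose that $k=0$. Then $u_1=1$, the number $c$ is even, and $d'(j)=d(j+2)$ for all $j\geq0$. There are three possibilities for the position $2$.
\begin{itemize}
\item It is a part of $\lambda$. Then $u_2=2$, and the free parts of $\lambda'$ are $u_3-2,u_4-2,\dots$.
\item It is an unmatched opening parenthesis. Then $f=1$, and $\lambda'$ has no free part.
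\item It belongs to an ordinary arc $(2,b)$. Then the free parts of $\lambda'$ are $b-2,u_2-2,u_3-2,\dots$.
\end{itemize}
In each case the arcs of $\lambda'$ are the arcs of $\lambda$ other than $e_0$, moved two steps to the left. Order relations are preserved, and dotted arcs stay dotted. In the third case $(2,b)$ also becomes dotted. As before, the bounds at the other corners hold. If $e>e_0$, then $e$ is dotted, so that
\[
\alpha(e)\leq d'(0)=d(2)\leq d(1)+1=c+1.
\]
Both $\alpha(e)$ and $c$ are even, and hence $\alpha(e)\leq c$. So the extension lies in $\Lab(\lambda,\mu)$.
\end{proof}

\begin{prop}\label{propPL}
We have $P_{\lambda,\mu}\preceq L_{\lambda,\mu}$.
\end{prop}
\begin{proof}
We use induction on $|\mu|$, and may assume $\lambda\subset\mu$. Both sides are $1$ if $\mu$ is empty. Otherwise choose a corner $k$ of $\mu$. Passing to $\mu^-$ lowers $d(k)$ by one and keeps the other values of $d$. Hence $\Lab(\lambda,\mu^-)\subset\Lab(\lambda,\mu)$. If \eqref{eqstar} holds, this subset is disjoint from the image of the injection in Lemma \ref{lemext}, so that
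\[
L_{\lambda,\mu^-}+q^{d(k)}L_{\lambda',\mu'}\preceq L_{\lambda,\mu}.
\]
In either case Proposition \ref{proprec} completes the induction.
\end{proof}

\section{From labelings to tableaux}\label{secinj}
The level sets of a labeling are lower sets of $\Arc(\lambda)$, and those of a tableau are upper sets of $D(\lambda)$. In view of \eqref{eqdep}, we look for a monotone map which sends a lower set with $m$ elements to an upper set with $m$ minimal elements.

\subsection{Boxes as intervals}
We extend the word of parentheses to all nonzero integers by reflection. Thus the {\it openers} are the positive integers not in $\lambda$ and the negatives of the parts of $\lambda$. The {\it closers} are the negatives of the openers. We call the matched pairs of this word {\it brackets}. They are
\begin{equation}\label{eqbr}
(a,b)\text{ and }(-b,-a)\ \text{ for each ordinary arc }(a,b),\qquad (-u_i,u_i)\ \text{ for }1\leq i\leq f.
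\end{equation}

Let $o_1<o_2<\cdots$ be the openers, so that $o_j=-\lambda_j$ for $j\leq r$. Exactly $\lambda_i$ openers lie in $[-\lambda_i,\lambda_i)$, namely $o_i,\dots,o_{i+\lambda_i-1}$. We identify the box $(i,j)$ with the interval $[o_j,\lambda_i]$. In this way
\[
D(\lambda)=\{[a,b]\mid a\text{ is an opener},\ b\text{ is a closer},\ -b\leq a<b\},
\]
and the order of $D(\lambda)$ becomes reverse inclusion. The maximal boxes are $s_k=[k,k+1]$ for corners $k\geq1$, and $s_0=[-1,1]$ if $0$ is a corner.

\subsection{The main construction}
\begin{prop}\label{propF}
There is an injective map $E\mapsto F(E)$ from the lower sets of $\Arc(\lambda)$ to the upper sets of $D(\lambda)$ such that
\begin{enumerate}[$(1)$]
\item $F(E)$ has exactly $|E|$ minimal elements,
\item for each corner $k$, we have $s_k\in F(E)$ if and only if $e_k\in E$, and
\item $E\subset E'$ implies $F(E)\subset F(E')$.
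\end{enumerate}
\end{prop}
\begin{proof}
Let $S$ consist of the nonzero endpoints of the arcs in $E$ together with their negatives. By \eqref{eqbr}, it is the set of endpoints of a family of brackets, which we call the brackets of $E$. We claim that
\begin{equation}\label{eqfull}
\text{every nonzero integer lying under a bracket of $E$ belongs to $S$.}
\end{equation}
Indeed, an integer under an ordinary arc is an endpoint of an arc nested in it. If $(-u_i,u_i)$ is a bracket of $E$, then $u_i$ is an endpoint of a dotted arc $e\in E$, and each of $1,\dots,u_i$ is an endpoint of an arc $\leq e$. Since $E$ is a lower set, \eqref{eqfull} follows.

Let $a_1<\cdots<a_m$ be the openers in $S$ and $b_1<\cdots<b_m$ the closers in $S$. By symmetry, $a_i=-b_{m+1-i}$. If $E$ has no dotted arc, then $m=2|E|$. Otherwise $E$ contains $(0,u_1)$ and $m=2|E|-1$. For $x\in\ZZ+\frac12$, let $h_E(x)$ be the number of brackets of $E$ passing over $x$. Then
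\[
h_E(x)=\#\{i\mid a_i<x\}-\#\{i\mid b_i<x\}.
\]
As $h_E\geq0$, we have $a_i<b_i$ for all $i$. Moreover $h_E(x)>0$ for $a_i<x<b_i$, so \eqref{eqfull} gives
\begin{equation}\label{eqfull2}
\text{every nonzero integer of $[a_i,b_i]$ belongs to $S$.}
\end{equation}

Now we forget the nested matching and pair the $i$-th opener with the $i$-th closer. Set
\[
A(E)=\{[a_i,b_i]\mid (m+1)/2\leq i\leq m\}.
\]
For these $i$ we have $a_i=-b_{m+1-i}\geq-b_i$, so $A(E)$ consists of boxes. Both endpoints increase strictly with $i$, so $A(E)$ is an antichain. Its size is $\lceil m/2\rceil=|E|$. Let $F(E)$ be the upper set generated by $A(E)$. Then (1) holds. The set $F(E)$ determines $A(E)$, which determines $S$ by symmetry, and $S$ determines $E$. Hence the map is injective.

Next we show that a box $[a,b]$ belongs to $F(E)$ if and only if
\begin{equation}\label{eqcrit}
[a,b]\cap(\ZZ\setminus\{0\})\subset S\quad\text{and}\quad h_E(a+\tfrac12)>\#\{\text{closers }y\mid a<y<b\}.
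\end{equation}
Suppose that $[a,b]\subset[a_i,b_i]$ for some $i<(m+1)/2$. Then $a_{m+1-i}=-b_i\leq-b\leq a$ and $b\leq b_i<b_{m+1-i}$, so that $[a,b]\subset[a_{m+1-i},b_{m+1-i}]$. Therefore $[a,b]\in F(E)$ if and only if $[a,b]\subset[a_i,b_i]$ for some $1\leq i\leq m$. This is the same as
\[
\#\{i\mid a_i\leq a\}>\#\{i\mid b_i<b\}.
\]
By \eqref{eqfull2}, this inequality implies the first condition of \eqref{eqcrit}. Given the first condition, it is equivalent to the second. This proves the criterion.

Both $S$ and $h_E$ increase with $E$, so (3) follows from \eqref{eqcrit}. If $s_k\in F(E)$, then $k+1\in S$, which means $e_k\in E$. Conversely, if $e_k\in E$, then the endpoints of $s_k$ form a bracket of $E$ with no closer between them, and \eqref{eqcrit} holds. This proves (2).
\end{proof}

\begin{exm}
Let $\lambda=(5,4,2,1)$. The only ordinary arc is $(3,4)$, and the dotted arcs are $(0,1)$ and $(2,5)$. For $E=\Arc(\lambda)$, the openers in $S$ are $-5,-4,-2,-1,3$ and the closers are $-3,1,2,4,5$. Thus $A(E)=\{[-2,2],[-1,4],[3,5]\}$. These are the boxes $(3,3)$, $(2,4)$ and $(1,5)$.
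\end{exm}

\begin{prop}\label{propinj}
There is an injection $\alpha\mapsto T_\alpha$ from the set of all labelings to $\Tab(\lambda,\mu)$ such that $\dep(T_\alpha)=|\alpha|$, and $T_\alpha(s_k)=\alpha(e_k)$ for every corner $k$.
\end{prop}
\begin{proof}
The sets $E_t=\{\alpha\geq t\}$ for $t\geq1$ form a decreasing sequence of lower sets. Define $T_\alpha(s)=\#\{t\geq1\mid s\in F(E_t)\}$. This map is order preserving, and $\{T_\alpha\geq t\}=F(E_t)$ by Proposition \ref{propF} (3). Since $F$ is injective, $T_\alpha$ determines $\alpha$. By (2) we have $T_\alpha(s_k)=\alpha(e_k)\leq d(k)$. By (1) and \eqref{eqdep} we have $\dep(T_\alpha)=\sum_t|E_t|=|\alpha|$.
\end{proof}

\subsection{The inequality and the degree}
\begin{thm}\label{thmLG}
For strict partitions $\lambda\subset\nu\subset\mu$, we have
\[
0\preceq H_{\lambda,\nu}-P_{\lambda,\nu}\preceq H_{\lambda,\mu}-P_{\lambda,\mu}.
\]
\end{thm}
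\begin{proof}
We have $H_{\lambda,\lambda}=P_{\lambda,\lambda}=1$, and we can go from $\lambda$ to $\nu$ and then to $\mu$ by adding one box at a time. So it suffices to show that
\[
P_{\lambda,\mu}-P_{\lambda,\mu^-}\preceq H_{\lambda,\mu}-H_{\lambda,\mu^-}
\]
for any $\mu$ and any corner $k$ of $\mu$ with $\lambda\subset\mu^-$. By Proposition \ref{propH}, the right hand side is the depth generating function of $\Tab(\lambda,\mu)\setminus\Tab(\lambda,\mu^-)$.

If \eqref{eqstar} fails, the left hand side is zero. If \eqref{eqstar} holds, then Proposition \ref{proprec}, Proposition \ref{propPL}, Lemma \ref{lemext} and Proposition \ref{propinj} give, in this order,
\[
P_{\lambda,\mu}-P_{\lambda,\mu^-}=q^{d(k)}P_{\lambda',\mu'}
\preceq q^{d(k)}L_{\lambda',\mu'}
\preceq\sum_{\substack{\alpha\in\Lab(\lambda,\mu)\\ \alpha(e_k)=d(k)}}q^{|\alpha|}
\preceq\sum_{\substack{T\in\Tab(\lambda,\mu)\\ T(s_k)=d(k)}}q^{\dep(T)}.
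\]
The tableaux in the last sum are exactly those not in $\Tab(\lambda,\mu^-)$.
\end{proof}

\begin{thm}\label{thmdeg}
For $\lambda\subset\mu$, we have $\deg H_{\lambda,\mu}=\sum_{e\in\Arc(\lambda)}c(e)$.
\end{thm}
\begin{proof}
The function $c$ is itself a labeling. So Propositions \ref{propH} and \ref{propinj} give $\deg H_{\lambda,\mu}\geq\sum_ec(e)$.

For the other inequality, take $T\in\Tab(\lambda,\mu)$ and $t\geq1$, and let $A$ be the set of minimal elements of $\{T\geq t\}$. By \eqref{eqdep}, it suffices to prove
\begin{equation}\label{eqA}
|A|\leq\#\{e\mid c(e)\geq t\}.
\end{equation}
Call an interval {\it good} if $d(\lfloor|x|\rfloor)\geq t$ for all of its points $x\in\ZZ+\frac12$. Let $p$ be the number of good ordinary arcs, and let $j$ be the number of good brackets of the form $(-u_i,u_i)$. The latter are those with $i\leq j$. Hence the right hand side of \eqref{eqA} is $p+\lceil j/2\rceil$, and there are $2p+j$ good brackets.

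Each $[a,b]\in A$ is good. Indeed, by Lemma \ref{lemmin} the minimum of $d(k)$ over $\max(a,0)\leq k<b$ is attained at a corner $k$. Then $s_k\subset[a,b]$, so that $d(k)\geq T(s_k)\geq t$.

Let $\widehat A$ consist of the intervals in $A$ and their mirror images. An antichain has at most one box of content $0$, so $|\widehat A|\geq2|A|-1$. No member of $\widehat A$ contains another. To see this, let $[a,b],[a',b']\in A$ and suppose that $[-b',-a']\subset[a,b]$. Then $-b\leq a\leq-b'\leq a'$, so $[a',b']\subset[a,b]$. Thus the two boxes are equal and $a=-b$, which means that the inclusion was an equality. It follows that the endpoints of the members of $\widehat A$ are all distinct.

In a finite word of parentheses, the usual matching has the largest size among all families of disjoint pairs consisting of an opener and a later closer. We apply this to the subword in each maximal good interval, whose matched pairs are the brackets contained in that interval. We obtain $|\widehat A|\leq2p+j$. Therefore $|A|\leq p+\lceil j/2\rceil$, which is \eqref{eqA}.
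\end{proof}

\begin{exm}
Let $\lambda=(3,1)$ and $\mu=(5,4,3,1)$. The arcs $(0,1)$ and $(2,3)$ are incomparable, and both have capacity $2$. We find
\begin{align*}
P_{\lambda,\mu}&=1+q+2q^2+q^4,\\
L_{\lambda,\mu}&=1+q+2q^2+q^3+q^4,\\
H_{\lambda,\mu}&=1+4q+10q^2+4q^3+q^4.
\end{align*}
For $\lambda=(1)$ and $\mu=(2,1)$ we have $P_{\lambda,\mu}=1$ and $H_{\lambda,\mu}=1+q$, so the two degrees can differ.
\end{exm}

\section{Vexillary Schubert varieties}\label{secvex}
\subsection{Type C}
For signed permutations $w\leq v$, let $\calN_{w,v}$ be the intersection of $\Omega_w$ with the opposite Schubert cell through $p_v$. Its product with an affine space is an open neighborhood of $p_v$ in $\Omega_w$. We refer to \cite{AF} for vexillary signed permutations. The only property of them that we need is the following.

\begin{thm}[Anderson--Ikeda--Jeon--Kawago \cite{AIJK}]\label{thmAIJK}
Let $w$ be vexillary and $v\geq w$. In type $C$, there are strict partitions $\lambda\subset\mu$, integers $a,b\geq0$, and an isomorphism
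\[
\calN_{w,v}\times\Aff^a\cong\calN_{\lambda,\mu}\times\Aff^b
\]
which sends $(p_v,0)$ to $(p_\mu,0)$.
\end{thm}

Here $\lambda$ is the shape of $w$, and $\mu$ is computed from $w$ and $v$ in \cite{AIJK}.

\begin{thm}\label{thmA}
Let $w$ be vexillary and $w\leq u\leq v$. In type $C$, we have
\[
0\preceq H_{w,u}-P_{w,u}\preceq H_{w,v}-P_{w,v}.
\]
\end{thm}
\begin{proof}
Apply Theorem \ref{thmAIJK} to $(w,v)$. It gives $H_{w,v}=H_{\lambda,\mu}$ and $P_{w,v}=P_{\lambda,\mu}$. Since $w\leq u\leq v$, the open cell of $\Omega_u$ meets $\calN_{w,v}$ at some point $y$. Let $y'\in\calN_{\lambda,\mu}$ be the first component of the image of $(y,0)$. It lies in the open cell of $\Omega_\nu$ for some $\lambda\subset\nu\subset\mu$. Both polynomials are constant along Schubert cells, as these are orbits of a Borel subgroup. Hence $H_{w,u}=H_{\lambda,\nu}$ and $P_{w,u}=P_{\lambda,\nu}$, and Theorem \ref{thmLG} applies.
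\end{proof}

\begin{thm}\label{thmB}
In the situation of Theorem \ref{thmAIJK}, let $R$ be the coordinate ring of the tangent cone of $\Omega_w$ at $p_v$. Then
\[
\reg R=\deg H_{w,v}=\sum_{e\in\Arc(\lambda)}c(e).
\]
\end{thm}
\begin{proof}
The Lagrangian Grassmannian is cominuscule, so the torus acting on its affine chart around $p_\mu$ contains the dilations. Therefore the part of $\Omega_\lambda$ in this chart is its own tangent cone, and it is Cohen--Macaulay by \cite{Ram}. By Theorem \ref{thmAIJK}, the ring $R$ is Cohen--Macaulay as well. For a Cohen--Macaulay standard graded algebra, the regularity is the degree of the $h$-polynomial. Now use Theorem \ref{thmdeg}.
\end{proof}

\subsection{Types B and D}
\begin{prop}\label{propBD}
In types $B_3$ and $D_4$, there is a point of a vexillary Schubert variety at which $P=1+q^2$ and $H=1+q$.
\end{prop}
\begin{proof}
The maximal orthogonal Grassmannians of these two types are isomorphic. Their affine charts are spaces of skew symmetric $4\times4$ matrices. Near its singular point, the Schubert divisor is the Pfaffian hypersurface
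\[
x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}=0.
\]
This is the cone over a smooth quadric of dimension $4$, so $H=1+q$. The primitive cohomology of this quadric has dimension one in degrees $0$ and $4$ and vanishes otherwise, so $P=1+q^2$. The preimage of the divisor in the flag variety is vexillary and has the same singularity up to a smooth factor.
\end{proof}

\section{Appendix: The recursion for Kazhdan--Lusztig polynomials}
We prove Proposition \ref{proprec} with the cup and cap maps familiar from \cite{CDV,LeS}. Kazhdan--Lusztig polynomials depend only on the Coxeter system. Thus $P_{\lambda,\mu}$ can be computed on $OG(n,2n+1)$. This variety is isomorphic to a component of $OG(n+1,2n+2)$, and Schubert varieties with the same strict partition correspond. So we may work in type $D_{n+1}$, with $n$ as large as we like.

Let $U_n$ be the free $\ZZ[z^{\pm1}]$-module on the binary words $x=x_0x_1\cdots x_n$. The {\it shape} of $x$ is the strict partition $\{k\geq1\mid x_k=1\}$, and its {\it parity} is that of $\sum_kx_k$. For $0\leq k<n$, define $\cup_k:U_{n-2}\to U_n$ by inserting $10-z^{-1}01$ at the positions $k,k+1$. Define $\cap_k:U_n\to U_{n-2}$ by deleting the letters at these positions and multiplying by
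\[
1\ \text{ for }01,\qquad -z\ \text{ for }10,\qquad 0\ \text{ for }00\text{ and }11.
\]
One checks directly that $\cap_{k}\cup_{k\pm1}=\mathrm{id}$. Let $\epsilon_k=\cup_k\cap_k$, and let $\tau$ be the map which flips the letter $x_0$. We have
\begin{equation}\label{eqzig}
\epsilon_k\cup_{k\pm1}=\cup_k.
\end{equation}

The words of a fixed parity form the standard basis of the spherical Hecke module for the pair $(D_{n+1},A_n)$. It is generated by whichever of $11\cdots1$ and $01\cdots1$ has that parity. In Soergel's normalization \cite{Soergel}, with $z$ in place of $v$, the bar invariant elements $H_s-z^{-1}$ act by $\tau\epsilon_0\tau,\epsilon_0,\dots,\epsilon_{n-1}$. Hence the bar involution of $U_n$ is the unique antilinear map which fixes the two generators and commutes with these operators. It also commutes with $\tau$. By \cite{KL2,Deodhar}, for a word $x$ of shape $\lambda$, the unique bar invariant element of $x+\sum_yz\ZZ[z]\,y$ is
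\begin{equation}\label{eqC}
C_x=\sum_y z^{|\mu|-|\lambda|}P_{\lambda,\mu}(z^{-2})\,y.
\end{equation}
Here $y$ runs over the words with the same parity as $x$, and $\mu$ is the shape of $y$.

\begin{lem}\label{lembar}
The maps $\cup_k$ and $\cap_k$ commute with the bar involutions.
\end{lem}
\begin{proof}
By \eqref{eqzig}, the element $\cup_{n-1}(11\cdots1)=\epsilon_{n-1}\cdots\epsilon_1\epsilon_0(011\cdots1)$ is bar invariant. The map $\cup_{n-1}$ commutes with $\tau,\epsilon_0,\dots,\epsilon_{n-3}$, and these operators generate $U_{n-2}$ from $11\cdots1$. So the claim holds for $\cup_{n-1}$, and then for every $\cup_k$ by \eqref{eqzig}. Since $\cup_k$ is injective and $\cup_k\cap_k=\epsilon_k$, it holds for $\cap_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proprec}]
Choose a word $y$ of shape $\mu$ with $y_ky_{k+1}=01$. Exchanging these two letters gives a word of shape $\mu^-$ with the same parity. Deleting them gives a word $y'$ of shape $\mu'$. Let $x$ be the word of shape $\lambda$ with the same parity as $y$. Then $x_kx_{k+1}=01$ if and only if \eqref{eqstar} holds. For $k=0$, this is because $d(0)$ is the difference of the numbers of parts of $\mu$ and $\lambda$.

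By Lemma \ref{lembar}, the element $\cap_kC_x$ is bar invariant, and its coefficients lie in $\ZZ[z]$. If \eqref{eqstar} holds, it is congruent modulo $z$ to the word $x'$ of shape $\lambda'$ obtained by deleting $x_kx_{k+1}$. Hence it equals $C_{x'}$. Otherwise it is congruent to zero, and hence it is zero. By \eqref{eqC}, the coefficient of $y'$ in $\cap_kC_x$ is
\[
z^{|\mu|-|\lambda|}\bigl(P_{\lambda,\mu}(z^{-2})-P_{\lambda,\mu^-}(z^{-2})\bigr).
\]
Under \eqref{eqstar} we have $|\mu'|-|\lambda'|=|\mu|-|\lambda|-2d(k)$. Comparing coefficients and setting $q=z^{-2}$, we obtain the recursion.
\end{proof}

\end{document}
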